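\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\begin{center}
{\Large\bf Driving near-extremal Reissner-Nordstr\"om black holes
to extremality with quantum matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the near-horizon evolution of near-extremal Reissner-Nordstr\"om black
holes coupled to $N$ neutral fields in an arbitrary incoming quantum state, with
the semiclassical back reaction treated exactly. Free evaporation is known to
take an infinite time. We show that suitable states make the black hole exactly
extremal in a finite time, and we find the shortest such time for any initial
mass and any temperature of the surroundings. For cyclic processes we derive a
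new optimal quantum energy inequality, which determines all the attainable final
masses. Starting from equilibrium, a cyclic process can end on an extremal black
hole if and only if the initial entropy exceeds the extremal value by less than
$N/24$.
\end{abstract}

\noindent PACS number(s): 04.70.Dy, 04.62.+v

\section{Introduction}

Hawking radiation \cite{h} turned the laws of black hole mechanics \cite{bch}
into laws of thermodynamics, and the third of them has always been the least
secure. In Nernst's form it says that no process of finite duration can make a
black hole extremal. Israel \cite{isr} argued for it from the weak energy
condition. Kehle and Unger \cite{ku} later found classical counterexamples with
charged matter, whereas Reall \cite{re} proved the law for Reissner-Nordstr\"om
(RN) black holes under a local mass-charge inequality, which classical neutral
matter obeys. Recent work on quantum effects concerns the charged mechanism and
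tends to restore the law: pair creation may discharge the black hole \cite{hp},
and fluctuations of the throat spread the final energy over values above
extremality \cite{tw}. For neutral quantum matter the basic result is due to
Fabbri, Navarro and Navarro-Salas \cite{fnn}. They solved the back reaction
exactly near the horizon and found, in agreement with adiabatic estimates
\cite{st}, that the excess mass decays exponentially and never vanishes. They
took this as a sign that the third law might hold in a general quantum setting.
The same solution underlies the modern work on evaporation in Jackiw-Teitelboim
(JT) gravity, with empty or thermal surroundings \cite{emv,aemm,cfhmr}, and the
late stages of free evaporation have since been corrected for throat
fluctuations \cite{bipu}. In these evolutions the energy flux sent towards the
black hole is non-negative. Quantum fields can also carry negative energy, within
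the limits set by quantum energy inequalities \cite{fl,fh}. Ford and Roman
\cite{fr} used such fluxes to test cosmic censorship, a problem for which sharp
bounds have appeared recently \cite{wcc}. Our purpose is to decide the third law
in the model of \cite{fnn} for all states of the incoming radiation, and to find
the optimal processes.

We begin in section 2 with the near-horizon equations for an arbitrary incoming
flux, and in section 3 we specify the allowed states. In section 4 we shall show
that the third law fails, and compute the shortest time needed to violate it. In
empty surroundings an excess mass $m_0$ can be removed permanently in a time
$\tau$ if and only if
\be
\tau>\frac1k\ln\Big(1+\frac{m_0}{m_*}\Big)\,,\qquad
k=\frac{N}{24\pi lq^3}\,,\qquad m_*=\frac{N^2}{1152\pi^2lq^3}\,,
\ee
where $q$ is the charge, $l^2$ is Newton's constant and $\hbar=1$. The states
which approach this bound are not produced by an operation of finite duration.
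We therefore go on to cyclic processes, which act unitarily on the radiation
during a finite time. The inequalities of \cite{fl,fh} are not optimal for them,
and in section 5 we shall derive the one that is. In section 6 we use it to find
every mass that a cyclic process can leave behind. The third law still fails in
empty surroundings, but for a black hole in equilibrium it holds precisely when
the temperature is at least $k/4\pi$. Section 7 contains our conclusions and the
range of validity of the results.

\section{Near-extremal black holes with an arbitrary incoming flux}

We use the model and the conventions of \cite{fnn}. The extremal radius is
$r_0=lq$, and $\phi=(r^2-r_0^2)/4l^2$ measures the deviation from it. Near the
horizon the S-wave sector is the JT theory \cite{jt}
\be
I=\int d^2x\sqrt{-g}\,\Big(R\phi+4\lambda^2\phi
-\frac12\sum_{i=1}^N|\nabla f_i|^2\Big)\,,\qquad \lambda^2=l^{-2}q^{-3}\,.
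\ee
One adds the Polyakov-Liouville term \cite{p}, with its cosmological constant
chosen so that the extremal black hole is still a solution. We shall use the
constants
\be
C=lq^3\,,\qquad b=\frac{N}{24\pi}\,,\qquad k=\frac bC\,,\qquad
m_*=\frac{bk}{2}\,.
\ee
In the gauge $ds^2=-e^{2\rho}dx^+dx^-$ the semiclassical equations are
\begin{gather}
2\partial_+\partial_-\rho+\lambda^2e^{2\rho}=0\,,\qquad
\partial_+\partial_-\phi+\lambda^2\phi\,e^{2\rho}=0\,,\label{eom}\\
-2\partial_\pm^2\phi+4\partial_\pm\rho\,\partial_\pm\phi
=T_{\pm\pm}-2b\big((\partial_\pm\rho)^2-\partial_\pm^2\rho\big)\,.\label{con}
\end{gather}
Here $T_{\pm\pm}(x^\pm)$ is the mean stress tensor, normal ordered with respect
to $x^\pm$. In \cite{fnn} it is written $T^f_{\pm\pm}-2b\,t_\pm$.

The first equation is solved by $e^{2\rho}=2lC/(x^--x^+)^2$, for which the last
term of (\ref{con}) vanishes. The outgoing modes have $T_{--}=0$, whether the
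black hole was originally extremal or in thermal equilibrium. The $(--)$
constraint then says that $(x^--x^+)^2\partial_-\phi$ depends only on $x^+$, and
the remaining equations give
\be
\phi=\frac{F(x^+)}{x^--x^+}+\frac12F'(x^+)\,,\qquad F'''=-T_{++}\,.\label{F}
\ee
The advanced time $v$ of the exterior is defined by $x^+=X(v)$ and $\dot X=F/C$,
where a dot means $d/dv$. In the coordinates $(v,\phi)$ the metric takes the
Vaidya form
\be
ds^2=l\Big[-\Big(\frac{2\phi^2}{C}-m(v)\Big)dv^2+2\,d\phi\,dv\Big]\,,\qquad
m=\frac{F'^2-2FF''}{2C}=-C\{X,v\}\,,\label{vaidya}
\ee
where $\{\,,\}$ is the Schwarzian derivative and $m$ is the mass above
extremality. For $m\ge0$ the apparent horizons lie at $\phi=\pm\sqrt{Cm/2}$, and
the temperature and the entropy above extremality are
\be
T_H=\frac1{2\pi}\sqrt{\frac{2m}{C}}\,,\qquad \Delta S=4\pi^2C\,T_H\,.
\ee

The flux sent in from outside is normal ordered with respect to $v$, and so it
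equals $T(v)=\dot X^2T_{++}-b\{X,v\}$. From (\ref{F}) and (\ref{vaidya}) we have
$\dot m=\dot X^2T_{++}$. We thus recover the balance equation \cite{fnn,emv}
\be
\dot m=-km+T(v)\,,\label{bal}
\ee
in which $km=\pi NT_H^2/12$ is the Hawking flux. No adiabatic approximation is
involved: each solution of (\ref{bal}) gives through (\ref{vaidya}) an exact
solution of (\ref{eom}), (\ref{con}). With $m(0)=m_0>0$,
\be
e^{k\tau}m(\tau)=m_0+\int_0^\tau e^{kv}\,T(v)\,dv\,.\label{int}
\ee
If $T\ge0$ the mass never vanishes, which is the conclusion of \cite{fnn}. If
instead $m=0$ on some interval of $v$, the geometry there is exactly extremal,
and $T$, $T_{\pm\pm}$ and the Hawking flux are all zero.

\section{Quantum states of the incoming radiation}

We shall allow the surroundings to have any temperature $T_0=\kappa/2\pi\ge0$.
The undisturbed radiation is then in the vacuum $\Omega$ of the coordinate
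\be
Y=\frac{e^{\kappa v}-1}{\kappa}\,.
\ee
For $\kappa=0$ we have $Y=v$, which is the case treated in \cite{fnn}. For
$\kappa>0$ the half-line $Y<-1/\kappa$ only serves to purify the thermal state.
Let $\hat\T(Y)$ be the stress tensor normal ordered with respect to $Y$, and
$\T(Y)$ its mean value. Then
\be
T=\dot Y^2\,\T-b\{Y,v\}=e^{2\kappa v}\,\T+\frac{b\kappa^2}{2}\,,\label{TT}
\ee
so the equilibrium mass is $b\kappa^2/2k=m_*\kappa^2/k^2$.

The incoming modes form a chiral conformal field theory of central charge $N$.
Let ${\cal A}(I)$ be the von Neumann algebra of an interval $I$ of the $Y$ line.
Let $\cal D$ be the space of smooth vectors of the conformal Hamiltonian, on
which $\T$ is a smooth function. We shall use three known facts. From now on a
prime means $d/dY$.
\begin{itemize}
\item[(i)] Let $\gamma$ be a diffeomorphism of the line which is the identity
outside $I$. There is a unitary $U_\gamma\in{\cal A}(I)$, with
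$U_\gamma{\cal D}={\cal D}$, such that \cite{fh,bgl}
\be
U_\gamma^*\,\hat\T(Y)\,U_\gamma=\gamma'^2\,\hat\T(\gamma(Y))-b\{\gamma,Y\}\,.
\label{law}
\ee
\item[(ii)] For every state in $\cal D$, or mixture of such states, and every
real Lipschitz function $\psi$ of compact support \cite{fl,fh},
\be
\int\big(2b\,\psi'^2+\T\psi^2\big)\,dY\ge0\,.\label{qei}
\ee
\item[(iii)] The M\"obius generators $\int(\alpha+\beta Y)^2\,\hat\T\,dY$, with
$\alpha,\beta$ real, are positive. The modular operator of ${\cal A}((0,L))$ in
the state $\Omega$ is $e^{-2\pi K}$, where \cite{bgl}
\be
K=\frac1L\int_{-\infty}^{\infty}Y(L-Y)\,\hat\T(Y)\,dY\,.
\ee
In particular $\|e^{-\pi K}A\Omega\|=\|A^*\Omega\|$ for every
$A\in{\cal A}((0,L))$.
\end{itemize}
We admit any state with smooth $\T$ which agrees on each bounded interval with
one of those in (ii). Every increasing diffeomorphism $\gamma$ of the line
defines such a state, with $\T=-b\{\gamma,Y\}$. It is the squeezed state obtained
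by reflecting the radiation off a moving mirror \cite{fd}.

By a \emph{process} we mean an admitted state with $\T=0$ for $Y\le0$. By
locality this covers whatever is done to the radiation at $v>0$, including the
use of auxiliary systems, provided that no measurement outcome is postselected.
A \emph{cyclic process of duration $\tau$} is a state $U\Omega\in\cal D$ with $U$
unitary in ${\cal A}((0,L))$ and $L=Y(\tau)$. Its flux $\T$ vanishes outside
$(0,L)$. An example is a mirror which starts from rest and returns to rest at its
original position. The initial mass $m_0$ may have been prepared by a unitary
acting at $v<0$, such as a classical pulse. This does not affect the flux at
$v>0$, so it enters only through $m_0$.

Following \cite{ft}, we read (\ref{qei}) as the positivity of a Schr\"odinger
operator. It implies that no non-trivial solution of
\be
2b\,\psi''=\T\psi\label{sch}
\ee
has two zeros. Otherwise the piece between the zeros, extended by zero, would
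make (\ref{qei}) vanish. It would then be a minimizer and would solve (\ref{sch})
on the whole line, which is impossible because it has corners.

Since $m$ may become negative, we should check that the condition $T_{--}=0$
cannot be spoiled by signals from the singularity. Outgoing rays of
(\ref{vaidya}) obey $\dot\phi=\phi^2/C-m/2$, so that $\phi=-C\dot y/y$ with
$2C\ddot y=my$. A ray which crosses the throat from $\phi=-\infty$ to
$\phi=+\infty$ corresponds to a solution $y$ with two zeros. Let $T$ include for
the moment the preparing pulse, so that $m(v)=\int_0^\infty e^{-ks}T(v-s)\,ds$.
Setting $\psi=\dot Y^{1/2}y$ in (\ref{qei}) gives
$\int(2b\dot y^2+Ty^2)\,dv\ge0$ for $y$ of compact support. As $C=b/k$,
\be
\int\big(2C\dot y^2+my^2\big)dv=\int_0^\infty ds\,e^{-ks}
\int\big(2b\,\dot y(v)^2+T(v-s)\,y(v)^2\big)dv\ge0\,.
\ee
The previous argument now excludes two zeros. Hence every ray that reaches the
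exterior comes from the original static region, where
$T_{--}=0$.\footnote{Cosmic censorship in the presence of negative energy is the
subject of \cite{fr,wcc}. We claim no priority for this consistency check.}

\section{The shortest time to extremality}

We shall now determine when a process can give $m=0$ throughout an interval
$\tau\le v\le\tau+h$, with $\tau>0$ and $0<h\le\infty$. The case $h=\infty$ is a
black hole which stays extremal forever.

Take any process, and let $\psi$ be the solution of (\ref{sch}) equal to $1$ for
$Y\le0$. Suppose that it had a zero. The zero would be simple, so for small
$\epsilon>0$ the solution equal to $1+\epsilon Y$ for $Y\le0$ would have a zero
nearby, and another at $Y=-1/\epsilon$. Therefore $\psi>0$ everywhere, and we can
define
\be
Z(v)=\int_0^{Y(v)}\frac{dY}{\psi^2}\,,\qquad w=\frac{\ddot Z}{\dot Z}\,.
\ee
Equation (\ref{sch}) says that $\T=-b\{Z,Y\}$. By (\ref{TT}),
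\be
T=-b\{Z,v\}=b\Big(\frac{w^2}{2}-\dot w\Big)\,,\label{ric}
\ee
where $w$ is smooth for all $v$ and equals $\kappa$ for $v\le0$. The balance
equation becomes
\be
\Big(\frac d{dv}+k\Big)(m+bw)=bw\Big(\frac w2+k\Big)=\frac b2(w+k)^2-km_*\,,
\label{E}
\ee
and it integrates to
\be
e^{k\tau}\big(m(\tau)+bw(\tau)+m_*\big)=m_0+b\kappa+m_*
+\frac b2\int_0^\tau e^{kv}(w+k)^2dv\,.\label{sos}
\ee
The last term is strictly positive, because $w(0)\ne-k$. On the extremal interval
$T=0$, so that
\be
w(v)=\frac{2w(\tau)}{2-w(\tau)(v-\tau)}\,.\label{plat}
\ee
This has to stay finite up to $v=\tau+h$. Hence $w(\tau)<2/h$ for finite $h$, and
$w(\tau)\le0$ for $h=\infty$. Putting $m(\tau)=0$ in (\ref{sos}) we obtain
\be
\boxed{\;e^{k\tau}>\frac{m_0+m_*+b\kappa}{m_*+2b/h}\;}\label{main1}
\ee

Conversely, assume (\ref{main1}). Choose $w(\tau)$ slightly below $2/h$, or
$w(\tau)=0$ if $h=\infty$. Then the condition $m(\tau)=0$ prescribes a positive
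value for the integral in (\ref{sos}). The smooth functions $w$ which join the
constant $\kappa$ at $v\le0$ to (\ref{plat}) at $v\ge\tau$ form a convex set. On
this set the integral is unbounded above, and it tends to zero when $w=-k$
outside thin layers at the two ends. It therefore takes the prescribed value.
Given this $w$, solve $\ddot Z=w\dot Z$ with $Z=Y$ for $v\le0$. For finite $h$,
continue $Z$ beyond $\tau+h$ with $\dot Z>0$, in such a way that $Z=Y$ at late
times. In both cases $\gamma(Y(v))=Z(v)$ defines a diffeomorphism of the line,
equal to the identity for $Y\le0$, whose state has the flux (\ref{ric}). We
conclude that \emph{a process which holds the black hole at extremality during
$[\tau,\tau+h]$ exists if and only if (\ref{main1}) is satisfied}.

For $h=\infty$ the limiting time is
\begin{align}
\tau_{\min}&=\frac1k\ln\Big(1+\frac{m_0}{m_*}\Big)
&&\text{in empty surroundings,}\label{tmin}\\
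\tau_{\min}&=\frac2k\ln\Big(1+\frac{12\,\Delta S}{N}\Big)
&&\text{starting from equilibrium,}
\end{align}
where in the second line we used $m_0=m_*\kappa^2/k^2$ and
$\kappa/k=12\Delta S/N$.

Let us look more closely at the case $\kappa=0$, $h=\infty$. We may take
$w=-k\chi$, with $\chi$ smooth, supported in $(0,\tau)$ and $0\le\chi\le1$.
Indeed, the last term of (\ref{sos}) then covers the range
$(0,m_*(e^{k\tau}-1)]$, which contains the required value
$m_*(e^{k\tau}-1)-m_0$. Integrating (\ref{E}) backwards from $\tau$ gives
\be
m(v)=-bw(v)-b\int_v^\tau e^{k(s-v)}\,w\Big(\frac w2+k\Big)ds\,.\label{back}
\ee
Both terms are non-negative, and $m>0$ up to the end of the support of $\chi$.
The black hole is thus never overcharged. Its two apparent horizons approach each
other continuously, merge at a finite $v$ and stay merged. In the limit
$\chi\to1$ the flux is
\be
T=2m_*\,\delta(v)+km_*\,{\bf 1}_{(0,\tau)}(v)-2m_*\,\delta(v-\tau)\,.
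\ee
The total injected energy is positive, as (\ref{qei}) demands. The positive part
arrives first, however, and the black hole radiates while it waits for the
negative pulse.

\section{An optimal energy inequality for cyclic processes}

In the permanently extremal solutions just found the mirror never returns to
rest, so one may object that the operation is not finite. To treat cyclic
processes we need, by (\ref{int}), the infimum of $\int_0^Lg\,\T\,dY$ over the
states $U\Omega$ with $U$ unitary in ${\cal A}((0,L))$. We shall find it for any
smooth positive weight $g$ on $[0,L]$. The ingredients are the passivity of
equilibrium states \cite{pw} and Flanagan's use of conformal transformations
\cite{fl}. Modular Hamiltonians and their conformal transforms were used to bound
negative energy in \cite{bc}. The additional step here is to match the weight
with a combination of M\"obius generators which makes the bound optimal for local
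unitaries.

By (iii), $\|e^{-\pi K}U\Omega\|=1$. Jensen's inequality for the spectral measure
of $K$ then gives $\langle K\rangle\ge0$. Write $g_0=g(0)$, $g_1=g(L)$ and
$s=Y/L$, and consider for $c>-1$ the quadratic polynomial
\be
P(Y)=\big(\sqrt{g_0}\,(1-s)-\sqrt{g_1}\,s\big)^2
+2(1+c)\sqrt{g_0g_1}\;s(1-s)\,.\label{P}
\ee
It is positive on $[0,L]$ and agrees with $g$ at both ends. Its first term gives
a positive generator and its second a positive multiple of $K$. Every cyclic
process therefore satisfies
\be
\int_0^LP\,\T\,dY\ge0\,.\label{pass}
\ee

Let $\gamma$ be a diffeomorphism supported in $(0,L)$, and set
\be
w=\frac{\gamma''}{\gamma'}\,,\qquad g_\gamma=\frac{P(\gamma)}{\gamma'}\,,\qquad
\text{so that}\qquad g_\gamma'+g_\gamma w=P'(\gamma)\,.\label{gg}
\ee
The state $U_\gamma^*U\Omega$ is also a cyclic process. By (\ref{law}) its flux
$\T_1$ is related to that of $U\Omega$ by
$\T=\gamma'^2\T_1(\gamma)-b\{\gamma,Y\}$. We multiply by $g_\gamma$, apply
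(\ref{pass}) to $\T_1$ and integrate $\{\gamma,Y\}=w'-w^2/2$ by parts. This gives
\be
\int_0^Lg_\gamma\T\,dY\ge b\int_0^L\Big(g_\gamma'w+\frac12g_\gamma w^2\Big)dY
=\frac b2\int_0^L\Big(\frac{P'^2}{P}-\frac{g_\gamma'^2}{g_\gamma}\Big)dY\,.
\label{step}
\ee
In the last step we completed the square, used (\ref{gg}) and changed variables
from $Y$ to $\gamma$ in the first term.

We now arrange that $g_\gamma$ tends to $g$. As $c$ runs from $-1$ to $\infty$,
$\int_0^LdY/P$ decreases from $\infty$ to $0$. There is thus a unique $c$ for
which it equals $\int_0^LdY/g$. The substitution $t=\sqrt{g_1/g_0}\,s/(1-s)$
reduces the first integral to $L(g_0g_1)^{-1/2}\int_0^\infty dt/(1+2ct+t^2)$.
With $c=\cos\theta$ the condition reads
\be
\frac{\theta}{\sin\theta}=\frac{\sqrt{g_0g_1}}{L}\int_0^L\frac{dY}{g}\,,
\label{theta}
\ee
where $0\le\theta<\pi$ if the right hand side is at least $1$, and $\theta$ is
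imaginary otherwise. Define $\gamma_*$ by
\be
\int_0^{\gamma_*(Y)}\frac{dy}{P(y)}=\int_0^Y\frac{dy}{g(y)}\,.
\ee
This map has $g_{\gamma_*}=g$, fixes $0$ and $L$, and has unit derivative at both
points. Its only defect is that $w_*=\gamma_*''/\gamma_*'$ need not vanish near
the ends. To repair this, let $0\le\chi_n\le1$ be smooth cutoffs supported in
$(0,L)$ and equal to $1$ on $[1/n,L-1/n]$. Let $\eta\ge0$ be a fixed bump
function in the interior, and put
\be
w_n=\chi_nw_*+\alpha_n\eta+\beta_n\eta'\,,\qquad
\gamma_n(Y)=\int_0^Ydy\,\exp\int_0^yw_n\,.\label{wn}
\ee
The condition $\gamma_n'(L)=1$ fixes $\alpha_n$, and $\alpha_n\to0$. The value
$\gamma_n(L)$ is a continuous function of $\beta_n$. As $n\to\infty$ this
function converges to a strictly increasing one, equal to $L$ at the origin. For
large $n$ we can therefore impose $\gamma_n(L)=L$ with $\beta_n\to0$. The
$\gamma_n$ are then diffeomorphisms supported in $(0,L)$, with
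$\gamma_n\to\gamma_*$ in $C^1$ and $w_n\to w_*$ in $L^2$. By (\ref{gg}),
$g_{\gamma_n}\to g$ uniformly and $g_{\gamma_n}'\to g'$ in $L^2$. Hence
(\ref{step}) holds with $g$ and $w_*$ in place of $g_\gamma$ and $w$.

To evaluate the bound we use $P'^2=D+2P''P$, where
\be
D=-\frac{4g_0g_1\sin^2\theta}{L^2}\,,\qquad
P''=\frac2{L^2}\big(g_0+g_1-2\sqrt{g_0g_1}\cos\theta\big)\,.\label{D}
\ee
Thus $\int P'^2/P=D\int dY/P+2LP''$. Writing
$\Theta=2\cos\theta+\theta\sin\theta$, we arrive at
\be
\boxed{\;\int_0^Lg\,\T\,dY\ \ge\ -\frac b2\int_0^L\frac{g'^2}{g}\,dY
+\frac{2b}{L}\Big(g_0+g_1-\sqrt{g_0g_1}\;\Theta\Big)\;}\label{main2}
\ee
for every cyclic process. The first term alone is what (\ref{qei}) gives for a
flux supported in $[0,L]$. The second equals $\frac b2\int P'^2/P$, and it is
strictly positive unless $P$ is constant.

The inequality is optimal. In the state $U_\gamma\Omega$ its left hand side is
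$b\int(g'w+gw^2/2)\,dY$, and along the sequence $\gamma_n$ this converges to the
right hand side. Moreover, the diffeomorphisms supported in $(0,L)$ form a convex
set, on which the functional is continuous. Small rapid oscillations of $\gamma$
make it as large as we please. So \emph{every value above the bound is attained
by a moving mirror}.

The bound itself is not attained if $g'''(0)\ne0$. For suppose that $U$ attains
it, and replace $U$ by $U_\gamma U$ with $\gamma=Y+\epsilon\xi$. To first order
$\T$ changes by $\epsilon(\xi\T'+2\xi'\T-b\xi''')$. Stationarity for all $\xi$
supported in $(0,L)$ requires
\be
g\,\T'+2g'\,\T=b\,g'''
\ee
in that interval. But $\T$ is smooth and vanishes for $Y\le0$, so the left hand
side tends to zero as $Y\to0$.

The argument also covers measurement and feedback with $d$ outcomes. Such an
operation is described by $A_1,\dots,A_d\in{\cal A}((0,L))$ with
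$\sum A_i^*A_i=1$ and $A_i\Omega\in\cal D$. Now
$\sum\|e^{-\pi K}A_i\Omega\|^2\le d$, so that
$\langle K\rangle\ge-(\ln d)/2\pi$. The right hand side of (\ref{main2}) is
lowered by $(1+\cos\theta)\sqrt{g_0g_1}\,(\ln d)/\pi L$. For a fixed weight this
is negligible at large $N$ if $\ln d\ll N$.

\section{Cyclic processes and the third law}

We shall now apply (\ref{main2}) to the black hole. From (\ref{int}) and
(\ref{TT}),
\be
e^{k\tau}m(\tau)=m_0+\frac{b\kappa^2}{2k}(e^{k\tau}-1)+\int_0^Lg\,\T\,dY\,,
\qquad g=e^{(k+\kappa)v}\,.
\ee
Let $z=k\tau/2$ and $\zeta=\kappa\tau/2$. Then $L=2e^\zeta\sinh\zeta/\kappa$,
$g_0=1$, $g_1=e^{2z+2\zeta}$ and
\be
\int_0^L\frac{dY}{g}=\frac{1-e^{-k\tau}}{k}\,,\qquad
\int_0^L\frac{g'^2}{g}\,dY=\frac{(k+\kappa)^2}{k}(e^{k\tau}-1)\,.
\ee
Substituting in (\ref{theta}) and (\ref{main2}), we find that the infimum of
$m(\tau)$ is
\be
\boxed{\;\mu(\tau)=(m_0+m_*)e^{-k\tau}-m_*
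+\frac{b\kappa\,e^{-z}}{\sinh\zeta}\big(2\cosh z\cosh\zeta-\Theta\big)\;}
\label{main3}
\ee
where $\Theta=2\cos\theta+\theta\sin\theta$ as before, and
\be
\frac{\theta}{\sin\theta}=\frac{\sinh z}{z}\,\frac{\zeta}{\sinh\zeta}\,.
\label{th2}
\ee
We also have $g'''(0)=k(k^2-\kappa^2)$. Hence, \emph{for $\kappa\neq k$, the
final masses of the cyclic processes of duration $\tau$ are exactly the numbers
greater than $\mu(\tau)$}. For $\kappa=k$ the value $\mu(\tau)$ is attained as
well. In that case $\theta=0$ and $\mu=m_*+(m_0-m_*)e^{-k\tau}$, which is the
undisturbed evolution.

Consider first empty surroundings. If $m(\tau)=0$ the black hole now stays
extremal forever, with no further intervention. At $\kappa=0$ equation
(\ref{main3}) becomes $\mu=e^{-k\tau}(m_0-m_*W(z))$, with
\be
W(z)=\frac{2e^z}{z}\big(z\sinh z-2\cosh z+2\cos\theta+\theta\sin\theta\big)\,,
\qquad \frac{\theta}{\sin\theta}=\frac{\sinh z}{z}\,.
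\ee
For small $z$ one has $\theta^2=z^2-z^4/15+O(z^6)$, and so $W=2z^5/45+O(z^6)$.
For large $z$ one has $W=e^{2z}(1-2/z+O(e^{-z}))$. The function $W$ is
non-decreasing, because $-m_*W$ is the infimum of $\int e^{kv}T\,dv$ over a class
of states which grows with $\tau$. Being analytic and non-constant, it is
strictly increasing. There is therefore a unique time $\tau_c$ with
\be
W(k\tau_c/2)=m_0/m_*\,,\label{tc}
\ee
and \emph{a cyclic process of duration $\tau$ can make the black hole extremal if
and only if $\tau>\tau_c$}. The limiting forms are
\be
k\tau_c\simeq\Big(\frac{720\,m_0}{m_*}\Big)^{1/5}\quad(m_0\ll m_*)\,,\qquad
k(\tau_c-\tau_{\min})\simeq\frac{4}{\ln(m_0/m_*)}\quad(m_0\gg m_*)\,.
\ee
For a large excess mass, closing the cycle costs only a small delay with respect
to (\ref{tmin}).

If $k\tau_c\ge6$, as happens for $m_0\gg m_*$, the black hole need not be
overcharged on the way. To see this, take the optimal profile of duration
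$\tau_c$, which is $w_*=e^{-kv}P'(\gamma_*)-k$. Its end values are
\be
w_*(0)=-k-\frac kz(1-e^z\cos\theta)\,,\qquad
w_*(\tau_c)=-k+\frac kz(1-e^{-z}\cos\theta)\,.
\ee
For $z\ge3$ we have $\cos\theta<0$, so $w_*(0)<0$ and $-k<w_*(\tau_c)<-k/2$. In
the interior, (\ref{ric}) and (\ref{D}) give $T=\frac b2(k^2+De^{-2kv})<km_*$.
Let $m$ be given by (\ref{back}) with $w=w_*$ and $\tau=\tau_c$. By (\ref{bal}),
$e^{kv}(m-m_*)$ decreases, and it is still positive as $v\to\tau_c$. Hence
$m>m_*$ on $(0,\tau_c)$. Now replace $w_*$ in (\ref{back}) by the smooth $w_n$ of
(\ref{wn}), with $n$ large. The integral term converges uniformly, and at $v=0$
it tends to $m_0$. Near $v=0$ the mass is then positive, since $w_n\le0$ there.
Near $\tau_c$ we have $-k\le w_n\le0$, so the mass is positive up to the end of
the support of $w_n$ and zero afterwards. In between it is positive by uniform
convergence. Finally, given $\tau>\tau_c$, delay this protocol by $\tau-\tau_c$.
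For large $n$ the initial mass that it requires exceeds the freely decayed value
$m_0e^{-k(\tau-\tau_c)}$. A classical pulse sent during the delay, which is
itself a local unitary, supplies the difference.

We turn to a black hole in equilibrium at a temperature $T_0>0$, which is the
proper setting for Nernst's statement. The initial state is stationary, so any
process can be postponed and $\mu(\tau)$ is non-increasing. To find its limit we
note that $\Theta/\sinh\zeta\to0$ as $\tau\to\infty$. For $\kappa\le k$ this is
clear, since $\theta$ is real and bounded. For $\kappa>k$ put $\theta=i\vartheta$.
Equation (\ref{th2}) gives $\vartheta\le\zeta$ and
$\sinh\vartheta/\sinh\zeta\le z/\sinh z$, and the claim follows from
$|\Theta|\le2+(2+\vartheta)\sinh\vartheta$. The infimum of the final mass over
cyclic processes of all durations is therefore
\be
\mu(\infty)=b\kappa-m_*=2\pi b\,(T_0-T_c)\,,\qquad
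T_c=\frac{k}{4\pi}=\frac{N}{96\pi^2lq^3}\,.\label{floor}
\ee
It is not attained unless $\kappa=k$. It follows that \emph{a cyclic process
which starts from equilibrium can end on an extremal black hole if and only if
$T_0<T_c$}, that is, if and only if
\be
\Delta S<\frac{N}{24}\,.
\ee
For $T_0\ge T_c$ the final temperature is always positive, and it obeys the
optimal bound
\be
T_H\ge2\sqrt{T_c\,(T_0-T_c)}\,.
\ee
This is a third law which assumes no energy condition. It refers to the end of
the cycle, and so it is compatible with section 4. A hot black hole can be held
at extremality while the mirror moves, but bringing the mirror back reheats it to
at least the mass (\ref{floor}).

\section{Conclusions and further comments}

We have determined when the exactly solvable near-horizon model of an evaporating
RN black hole can reach extremality. The infinite time found in \cite{fnn} is a
property of non-negative incoming fluxes, and it does not extend to general
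quantum states. The necessary and sufficient conditions are collected in the
following table.

\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
Incoming radiation & Empty surroundings & Initial equilibrium \\ \hline
$T\ge0$ \cite{fnn} & never & never \\
any process (extremal for $v\ge\tau$) & $k\tau>\ln(1+m_0/m_*)$ &
$k\tau>2\ln(1+12\Delta S/N)$ \\
cyclic process (extremal at $v=\tau$) & $W(k\tau/2)>m_0/m_*$ &
for some $\tau$ iff $\Delta S<N/24$ \\ \hline
\end{tabular}
\end{center}

\noindent The mechanism differs from that of \cite{ku,tw}. No charge is supplied,
so the pair creation argument of \cite{hp} does not apply, and the apparent
horizons can merge continuously. The inequality (\ref{main2}) makes no reference
to gravity, and it holds in any chiral conformal field theory with the properties
(i) and (iii).

The results on black holes are exact statements about the semiclassical equations
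(\ref{eom}), (\ref{con}). As in \cite{fnn}, these describe conformal matter near
the horizon and contain no greybody factors. Their natural regime is
$1\ll b\ll q^2$, with $m_0/m_*$, $\kappa/k$ and $k\tau$ fixed. Each of our
protocols is then a fixed smooth function of $kv$. It varies on times
$1/k\gg r_0$ and displaces the horizons by $\phi\sim b\ll q^2$. The mirror states
are products of $N$ identical states, so the fluctuations of the smeared flux are
of order $\sqrt N$ against a mean of order $N$. The scale $m_*=b^2/2C$ lies far
above the energy $1/C$ at which the throat fluctuates strongly \cite{it}. At
finite $N$, however, the equation $m=0$ should be read as $m\ll m_*$. We do not
claim that an exact ground state can be prepared, and there is no conflict with
\cite{tw}. It remains open to compute the final energy distribution of these
protocols in quantum JT gravity, and to find the optimal form of (\ref{main2})
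when the apparatus absorbs an entropy of order $N$.

\begin{thebibliography}{99}
\bibitem{h} S. W. Hawking, Commun. Math. Phys. 43 (1975) 199.
\bibitem{bch} J. M. Bardeen, B. Carter and S. W. Hawking, Commun. Math. Phys. 31
(1973) 161.
\bibitem{isr} W. Israel, Phys. Rev. Lett. 57 (1986) 397.
\bibitem{ku} C. Kehle and R. Unger, arXiv:2211.15742; arXiv:2402.10190.
\bibitem{re} H. S. Reall, Phys. Rev. D110 (2024) 124059.
\bibitem{hp} S. Hod and T. Piran, arXiv:2609.16127; arXiv:2609.30170.
\bibitem{tw} G. J. Turiaci and C.-H. Wu, arXiv:2609.26875.
\bibitem{fnn} A. Fabbri, D. J. Navarro and J. Navarro-Salas, {\it Quantum
evolution of near-extremal Reissner-Nordstr\"om black holes}, hep-th/0006035;
see also Phys. Rev. Lett. 85 (2000) 2434.
\bibitem{st} A. Strominger and S. P. Trivedi, Phys. Rev. D48 (1993) 5778.
\bibitem{emv} J. Engels\"oy, T. G. Mertens and H. Verlinde, JHEP 07 (2016) 139.
\bibitem{aemm} A. Almheiri, N. Engelhardt, D. Marolf and H. Maxfield,
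arXiv:1905.08762.
\bibitem{cfhmr} H. Z. Chen, Z. Fisher, J. Hernandez, R. C. Myers and S.-M. Ruan,
arXiv:2007.11658.
\bibitem{bipu} A. R. Brown, L. V. Iliesiu, G. Penington and M. Usatyuk, JHEP 01
(2026) 109, arXiv:2411.03447.
\bibitem{fl} \'E. \'E. Flanagan, Phys. Rev. D56 (1997) 4922.
\bibitem{fh} C. J. Fewster and S. Hollands, Rev. Math. Phys. 17 (2005) 577,
math-ph/0412028.
\bibitem{fr} L. H. Ford and T. A. Roman, Phys. Rev. D41 (1990) 3662.
\bibitem{wcc} {\it Sharp bounds on violations of weak cosmic censorship by
quantum negative energy}, arXiv:2612.20685.
\bibitem{jt} C. Teitelboim, Phys. Lett. B126 (1983) 41; R. Jackiw, Nucl. Phys.
B252 (1985) 343.
\bibitem{p} A. M. Polyakov, Phys. Lett. B103 (1981) 207.
\bibitem{bgl} R. Brunetti, D. Guido and R. Longo, Commun. Math. Phys. 156 (1993)
201; F. Gabbiani and J. Fr\"ohlich, Commun. Math. Phys. 155 (1993) 569.
\bibitem{fd} S. A. Fulling and P. C. W. Davies, Proc. Roy. Soc. Lond. A348 (1976)
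393.
\bibitem{ft} C. J. Fewster and E. Teo, Phys. Rev. D61 (2000) 084012.
\bibitem{pw} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. 58 (1978) 273.
\bibitem{bc} D. D. Blanco and H. Casini, Phys. Rev. Lett. 111 (2013) 221601;
D. Blanco, H. Casini, M. Leston and F. Rosso, JHEP 01 (2018) 154.
\bibitem{it} L. V. Iliesiu and G. J. Turiaci, arXiv:2003.02860.
\end{thebibliography}

\end{document}
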